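\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Rmk}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\var}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cU}{\mathcal U}
\newcommand{\cG}{\mathcal G}
\newcommand{\dB}{\dot B}
\newcommand{\ddj}{\dot\Delta_j}
\newcommand{\ul}{\mathrm{ul}}
\DeclareMathOperator{\dv}{div}

\title[Large solutions of the Jin-Xin system]{Large solutions and optimal diffusive relaxation rate for the multi-dimensional Jin-Xin system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We justify the diffusive relaxation limit of the Jin-Xin system in every dimension, for large data and without assuming that the flux has zero derivative at equilibrium. For systems, every solution of the limiting viscous conservation law that lies in a natural space-time class is approximated, uniformly in time, by global Jin-Xin solutions. For smooth data the error is $O(\var^2)$, and for a non-constant solution it is never smaller. For scalar laws we obtain global existence for an arbitrary smooth flux and for bounded data of any size, with critical local regularity and no decay at infinity. This follows from an approximate maximum principle that holds for all times, although the multi-dimensional wave propagator is unbounded on $L^\infty$.
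\end{abstract}
\maketitle

\section{Introduction}

Relaxation approximations replace a nonlinear conservation law by a semilinear hyperbolic system with a stiff source. We consider the model of Jin and Xin \cite{JX} in the diffusive scaling:
\begin{equation}\label{JX}
\left\{\begin{aligned}
&\partial_tu+\sum_{i=1}^d\partial_{x_i}v_i=0,\\
&\var^2\partial_tv_i+a_i\partial_{x_i}u=f_i(u)-v_i,\qquad i=1,\dots,d.
\end{aligned}\right.
\end{equation}
Here $t>0$, $x\in\R^d$, $u,v_i\in\R^n$, $a_i>0$, and the fluxes $f_i:\R^n\to\R^n$ are smooth. Dividing $x_i$, $v_i$ and $f_i$ by $\sqrt{a_i}$, we may and do take $a_i=1$. Setting $\var=0$ gives the viscous conservation law and Darcy's law
\begin{equation}\label{VCL}
\partial_tu^*+\dv f(u^*)=\Delta u^*,\qquad v^*=f(u^*)-\nabla u^*.
\end{equation}

In one dimension, \eqref{JX} can be diagonalized. Invariant regions and monotonicity then give access to large data, see Natalini \cite{Na}, Serre \cite{Se}, and Bouchut, Guarguaglini and Natalini \cite{BGN}. Jin and Liu \cite{JL} treated the diffusive limit near traveling waves, and Bianchini \cite{Bi} obtained time-uniform error estimates for small data with a general $f'(0)$. For a fixed $\var$, large solutions may blow up \cite{OZ}.

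The diagonal structure is lost when $d\ge2$. Crin-Barat and Shou \cite{CS} proved global existence near a constant state $\bar u$, uniformly in $\var$, when $f'(\bar u)=0$ and the data are small in $\dB^{d/2-1}_{2,1}\cap\dB^{d/2}_{2,1}$. They also proved an $O(\var)$ error estimate. Crin-Barat, Shou and Zhang \cite{CSZ} extended this to low frequencies in $L^p$, for a range of $p$, and derived decay rates. To our knowledge this is the strongest multi-dimensional result so far. It still requires small data, decay at infinity and $f'(\bar u)=0$, and its rate is $O(\var)$.

The present paper goes further in three directions.
\begin{itemize}
\item For systems, smallness is replaced by a necessary and sufficient condition on the limit solution, and $f'(\bar u)=0$ is replaced by hyperbolicity at $\bar u$.
\item The convergence rate is raised to $\var^2$ for ill-prepared data, with a matching lower bound for every non-constant solution.
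\item For scalar laws, global existence holds for small $\var$ with no smallness of the data, no decay, and no condition on the smooth flux.
\end{itemize}

The first two results come from a comparison with the limit solution. This strategy is known for other relaxation problems \cite{Sc,IRZ,PSX}, and our stability argument is in the spirit of \cite{GIP}. The frequency threshold $1/\var$ is taken from \cite{CS}. An $O(\var^2)$ estimate for the damped Euler system, with well-prepared data and a corrector, appears in \cite{CPS}.

The third result needs a different idea, because the comparison error grows with time when the solution does not decay. Using the kernels of M.~Riesz \cite{Ri}, we show that the linearized equation has an exact mean-value formula with a nonnegative kernel in every dimension. We apply it to $M-u$, where $M$ is slightly larger than $\sup u_0$, and propagate a Bernstein-type bound on the logarithmic gradient of the mean. The nonlinear errors are absorbed by a variance term, through a reverse Poincar\'e inequality of the kind used for Markov semigroups \cite{BGL}.

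Section \ref{s2} contains the statements and the spectral analysis. Global existence for systems is proved in Section \ref{s3}, and the rates in Section \ref{s4}. Section \ref{s5} deals with scalar laws. The Appendix collects the tools.

\section{Main results}\label{s2}
\subsection{Littlewood-Paley notations}

Let $\ddj$ be the homogeneous dyadic blocks of \cite[Chapter 2]{BCD}. We write $\dB^s=\dB^s_{2,1}$, so that $\|g\|_{\dB^s}=\sum_j2^{js}\|\ddj g\|_{L^2}$, and $\cB=\dB^{d/2}$. On a time interval $(0,T)$ we use
\[
\|u\|_{Y^s_T}=\|u\|_{L^\infty_T(\dB^{s-1})}+\|u\|_{L^2_T(\dB^s)},\qquad
\|u\|_{X_T}=\|u\|_{Y^{d/2}_T}+\|u\|_{L^\infty_T(\cB)},
\]
and we omit $T$ when it is infinite. For $0<\var\le1$, set $\omega_j=\min\{2^j,1/\var\}$ and
\[
N_\var(v_0)=\var^2\sum_j2^{jd/2}(1+\omega_j)\|\ddj v_0\|_{L^2}\le2\var\|v_0\|_\cB .
\]

Non-decaying data are measured in a uniformly local space, following Kato \cite{Ka}. Fix $\theta\in C_c^\infty(B(0,2))$ with $\theta=1$ on $B(0,1)$, and put
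\[
\theta_x=\theta(\cdot-x),\qquad |g|_x=\|\theta_xg\|_\cB,\qquad\|g\|_\ul=\sup_x|g|_x .
\]
Let $\cU$ be the closure for $\|\cdot\|_\ul$ of $C_b^\infty$, the smooth functions that are bounded with all their derivatives. It contains $\cB$ and $H^s_\ul$ for every $s>d/2$.

\subsection{Main results}

In the first two theorems we translate the equilibrium to the origin, so that $f(0)=0$. We assume that $\mathbb A(\xi)=\sum_i\xi_if_i'(0)$ is hyperbolic:
\begin{equation}\label{H}
\mathbb A(\xi)=\Pi(\xi)\,\mathrm{diag}\big(\mu_k(\xi)\big)\,\Pi(\xi)^{-1},\qquad\mu_k(\xi)\in\R,\qquad\sup_\xi|\Pi(\xi)|\,|\Pi(\xi)^{-1}|<\infty.
\end{equation}
Set $\beta=\sup_{k,\xi\ne0}|\mu_k(\xi)|/|\xi|$ and $\var_*=\min\{1,1/(2\beta)\}$. The setting of \cite{CS,CSZ} is $\beta=0$, where $\var_*=1$.

\begin{Thm}\label{T1}
Let $d,n\ge1$ and assume \eqref{H}. Let $u_0^*\in\dB^{d/2-1}\cap\cB$, and let $u^*\in C([0,T^*);\cB)$ be the maximal solution of \eqref{VCL} with this datum. Suppose that
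\begin{equation}\label{G}
\sup_{t<T^*}\|u^*(t)\|_{L^\infty}+\int_0^{T^*}\|u^*(t)\|_{L^\infty}^2\,dt<\infty .
\end{equation}
Then $T^*=\infty$ and $u^*\in X$. Moreover, there are $\var_0,\eta_0,C>0$ and a function $R(\var)\to0$ as $\var\to0$, depending only on $d$, $f$ and $u^*$, with the following property. If $0<\var\le\var_0$, $v_0\in\cB$ and
\[
\mathcal E_0:=\|u_0-u_0^*\|_{\dB^{d/2-1}\cap\cB}+N_\var(v_0)\le\eta_0,
\]
then \eqref{JX} with data $(u_0,v_0)$ has a unique global solution $(u,v)\in C(\R_+;\cB)$, and
\begin{equation}\label{conv}
\|u-u^*\|_X\le C\big(\mathcal E_0+R(\var)\big).
\end{equation}
When $u_0^*=0$, one can take $\var_0=\var_*$ and $R=0$.

Conversely, if \eqref{G} fails, $\var\to0$ and $\mathcal E_0\to0$, then the quantity in \eqref{G}, computed for the maximal solution $u$ of \eqref{JX}, tends to infinity.

Finally, if $n=1$ and $d\ge2$, then \eqref{H} and \eqref{G} hold for every $f$ and every $u_0^*\in\dB^{d/2-1}\cap\cB$.
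\end{Thm}

\begin{Thm}\label{T2}
Assume \eqref{H} and \eqref{G}, and let $(u,v)$ be a solution given by Theorem \ref{T1}. In {\rm(i)--(iii)} assume that $u_0=u_0^*$. The constants below do not depend on $\var$ or $v_0$.
\begin{enumerate}
\item[(i)] One has $\|u-u^*\|_{Y^{d/2}}\le C(\var+\var^2\|v_0\|_\cB)$.
\item[(ii)] If $d\ge2$ and $f'(0)=0$, then $\|u-u^*\|_{Y^{d/2-1}}\le C\var^2(1+\|v_0\|_{\dB^{d/2-1}})$.
\item[(iii)] If $u_0\in\dB^{d/2+2}$, then
\[
\|u-u^*\|_{L^\infty(\R_+\times\R^d)}+\|u-u^*\|_X\le C\var^2\big(1+\|v_0\|_{\cB\cap\dB^{d/2+1}}\big).
\]
For $d\ge2$, the same bound holds for $v-v^*-e^{-t/\var^2}(v_0-v^*(0))$ in $L^\infty(\R_+;\dB^{d/2-1})$.
\item[(iv)] If $u_0^*\neq0$, there are a compact set $\Omega\subset(0,\infty)\times\R^d$ and $c>0$ such that $\|u-u^*\|_{L^1(\Omega)}\ge c\var^2$, whatever the data $(u_0,v_0)$.
\end{enumerate}
\end{Thm}

The last theorem involves no equilibrium state and no assumption on the limit solution.

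\begin{Thm}\label{T3}
Let $n=1$, $d\ge1$, and let $f$ be any smooth flux. Let $u_0\in\cU$, and let $v_0$, which may depend on $\var$, be such that $\var v_0$ stays in a compact subset of $\cU$. For all small enough $\var$, System \eqref{JX} has a unique global solution $(u,v)\in C(\R_+;\cU)$, and
\begin{equation}\label{MP}
\inf u_0-r(\var)\le u(t,x)\le\sup u_0+r(\var)\qquad\text{for all }t\ge0,\ x\in\R^d,
\end{equation}
where $r(\var)\to0$ as $\var\to0$. If $u^*$ is the bounded solution of \eqref{VCL} with datum $u_0$, then for every $T>0$,
\begin{equation}\label{ulconv}
\sup_{t\le T}\,\sup_x\|(u-u^*)(t)\|_{L^2(B(x,1))}\longrightarrow0\qquad\text{as }\var\to0.
\end{equation}
If $u_0,v_0\in C_b^\infty$ are fixed, then $r(\var)=O(\var)$ and the quantity in \eqref{ulconv} is $O(\var^2)$.
\end{Thm}

\begin{Rmk}\rm
Let us compare these statements with earlier work and indicate their limits.
\begin{itemize}
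\item The case $u_0^*=0$, $\beta=0$ of Theorem \ref{T1} gives the global existence result of \cite{CS} for $d\ge2$, and that of \cite{CSZ} for $p=2$, $\var\le1$. For any fixed $w_0\in\cB$, dominated convergence gives $N_\var(w_0/\var)\to0$. So $\var v_0$ need not be small either.
\item For bounded $v_0$, Theorem \ref{T2}(ii) improves the rate of \cite{CS} in $L^\infty(\dB^{d/2-2})$ from $\var$ to $\var^2$, with no extra regularity.
\item By the Kreiss matrix theorem \cite[Chapter 1]{BS}, \eqref{H} is equivalent to $\sup_\xi|e^{i\mathbb A(\xi)}|<\infty$. It is therefore necessary for the linearization of \eqref{VCL} to be uniformly stable in $L^2$: take $\xi=\zeta/t$ in $e^{-t|\xi|^2-it\mathbb A(\xi)}$ and let $t\to\infty$.
\item For $n\ge2$ we do not cover the $L^p$ data of \cite{CSZ} with $p\ne2$, nor one-dimensional data with nonzero mass.
\item Theorem \ref{T3} is of interest for $d\ge2$, since the one-dimensional case is within reach of \cite{Na,BGN}. Existence and \eqref{MP} are global in time, but without decay we prove convergence only on bounded time intervals.
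\end{itemize}
\end{Rmk}

\subsection{Spectral analysis of \eqref{JX}}

Set $q_i(u)=f_i(u)-f_i'(0)u$. Eliminating $v$ gives
\begin{equation}\label{DW}
\var^2\partial_t^2u+\partial_tu-\Delta u+\dv f(u)=0,\qquad\partial_tu(0)=-\dv v_0 .
\end{equation}
Let $H^\var(t,\xi)$ and $G^\var(t,\xi)$ be the matrix solutions of $\var^2y''+y'+(|\xi|^2+i\mathbb A(\xi))y=0$ with data $(y,\var^2y')(0)=(I,0)$ and $(0,I)$, respectively. Put $H^0=G^0=e^{-t(|\xi|^2+i\mathbb A(\xi))}$. We use the same letters for the Fourier multipliers. With $\cG^\var F(t)=\int_0^tG^\var(t-\tau)\dv F(\tau)\,d\tau$, Duhamel's formula reads
\begin{equation}\label{Duh}
u=H^\var u_0-\var^2G^\var\dv v_0-\cG^\var q(u),\qquad u^*=H^0u_0^*-\cG^0q(u^*).
\end{equation}

\begin{Lemma}\label{spec}
Assume \eqref{H} and $0<\var\le\var_*$. Let $\omega=\min\{|\xi|,1/\var\}$ and $\rho=\min\{1,\var^2(\beta^2+|\xi|^2)\}$. There are $C,c>0$, independent of $\var$, $t$ and $\xi$, such that
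\begin{gather}
|H^\var|\le Ce^{-c\omega^2t},\qquad|\xi||G^\var|\le C\omega e^{-c\omega^2t},\label{sp1}\\
|H^\var-H^0|\le C\rho e^{-c\omega^2t},\qquad|\xi||G^\var-G^0|\le C\rho|\xi|e^{-c|\xi|^2t}+C\omega e^{-ct/\var^2}.\label{sp2}
\end{gather}
The bounds \eqref{sp1} also hold for $\var=0$, with $\omega=|\xi|$.
\end{Lemma}

\begin{proof}
The case $\var=0$ is clear. By \eqref{H} we may replace $\mathbb A(\xi)$ by one of its eigenvalues $\mu$. In the time variable $\tau=t/\var^2$ the equation becomes $y''+y'+Zy=0$, where
\[
Z=r^2+i\nu,\qquad r=\var|\xi|,\qquad|\nu|=\var^2|\mu|\le\var\beta r\le r/2 .
\]
The characteristic roots are $\lambda_\pm=(-1\pm\sqrt{1-4Z})/2$, and
\[
G^\var=\frac{e^{\lambda_+\tau}-e^{\lambda_-\tau}}{\lambda_+-\lambda_-},\qquad H^\var=e^{\lambda_+\tau}-\lambda_+G^\var,\qquad H^0=G^0=e^{-Z\tau}.
\]
Write $\sqrt{1-4Z}=a+ib$ with $a\ge0$. Then $b^2=a^2-1+4r^2$ and $a^2b^2=4\nu^2\le r^2$, whence $(4a^2-1)r^2\le a^2(1-a^2)$. If $a^2\ge1/2$, this forces $r^2\le1-a^2$. Hence $1-a^2\ge\min\{1/2,r^2\}$ in all cases, and
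\[
\mathrm{Re}\,\lambda_\pm\le-\tfrac14(1-a^2)\le-\tfrac18\min\{1,r^2\}.
\]
We also have $|\lambda_+-\lambda_-|^2\ge|1-4r^2|$ and $|\lambda_+|\le C(1+r)$. This gives \eqref{sp1} for $r\le1/4$ and for $r\ge1$. In between, use $|G^\var|\le\tau e^{-r^2\tau/8}$.

Let $r_0$ be a small absolute constant. For $r\ge r_0$ we have $\rho\sim1$ and $\omega\sim1/\var$, so \eqref{sp2} follows from \eqref{sp1}. For $r\le r_0$ we have $\omega=|\xi|$, $\rho=r^2+\var^2\beta^2$, $|Z|\le2\rho$ and $|Z|^2\le2r^2\rho$. Since $\lambda_+=-Z+O(|Z|^2)$,
\[
|e^{\lambda_+\tau}-e^{-Z\tau}|\le C\tau r^2\rho\,e^{-r^2\tau/8}\le C\rho\,e^{-r^2\tau/16}.
\]
We conclude by using $\lambda_+=O(\rho)$, $\lambda_+-\lambda_-=1+O(\rho)$ and $\mathrm{Re}\,\lambda_-\le-1/2$.
\end{proof}

The function $t\mapsto\omega e^{-c\omega^2t}$ is bounded in $L^2(\R_+)$ independently of $\omega$, and is at most $Ct^{-1/2}$. Applying \eqref{sp1} to each dyadic block, we get, for $0\le\var\le\var_*$ and all $s$,
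\begin{gather}
\|\cG^\var F\|_{Y^s_T}\le C\|F\|_{L^1_T(\dB^s)},\label{lin1}\\
\|\cG^\var F(t)\|_{\dB^s}\le C\int_0^t(t-\tau)^{-1/2}\|F(\tau)\|_{\dB^s}\,d\tau.\label{lin2}
\end{gather}

\section{Proof of Theorem \ref{T1}}\label{s3}

By Lemma \ref{besov}, the maps $f$ and $q$ are Lipschitz on bounded subsets of $\cB$. The linear part of \eqref{JX} generates a contraction semigroup on $(u,\var v)\in\cB$, and for \eqref{VCL} we have \eqref{lin2}. So Picard iteration gives unique maximal solutions of both problems, continuous with values in $\cB$. They can be continued as long as $\|u\|_\cB$, respectively $\|u^*\|_\cB$, stays bounded. Constants in Sections \ref{s3} and \ref{s4} may depend on $u^*$.

\subsection{Global estimates for the viscous conservation law}

Set $Q=q(u^*)$ and
\[
c_j=\|\ddj u_0^*\|_{L^2}+2^j\|\ddj Q\|_{L^1(\R_+;L^2)} .
\]

\begin{Lemma}\label{limit}
Assume \eqref{G} and $u_0^*\in\dB^{d/2-1}\cap\dB^{s_1}$, with $s_1\ge d/2$. Then $T^*=\infty$, and
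\[
u^*\in Y^{s+1},\qquad\sum_j2^{js}c_j<\infty\qquad\text{for }d/2-1\le s\le s_1 .
\]
Moreover, $Q\in(L^2\cap L^\infty)(\R_+;\dB^s)$ for $d/2\le s\le s_1$. If $d\ge2$, then also $Q\in L^\infty(\R_+;\dB^{d/2-1})$.
\end{Lemma}

\begin{proof}
Since $s+1>0$, Lemma \ref{besov} gives $\|Q\|_{\dB^{s+1}}\le C\|u^*\|_{L^\infty}\|u^*\|_{\dB^{s+1}}$. By \eqref{Duh} and \eqref{lin1},
\[
\|u^*\|_{Y^{s+1}_t}\le C\|u_0^*\|_{\dB^s}+C\int_0^t\|u^*\|_{L^\infty}\|u^*\|_{\dB^{s+1}}\,d\tau .
\]
The left side is finite for $t<T^*$, because the Picard iterates obey the same inequality on intervals whose length depends only on the $\cB$-norm. By \eqref{G} and Lemma \ref{gron}, $u^*$ is bounded in $Y^{s+1}_t$ and $Q$ is bounded in $L^1_t(\dB^{s+1})$, uniformly in $t<T^*$. The choice $s=d/2$ gives $T^*=\infty$. The other bounds on $Q$ follow from Lemma \ref{besov}.
\end{proof}

\subsection{Global a-priori estimates}

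By \eqref{Duh}, the difference $\delta u=u-u^*$ satisfies
\begin{equation}\label{diff}
\delta u=I^\var+E^\var-\cG^\var\big(q(u)-q(u^*)\big),
\end{equation}
where
\[
I^\var=H^\var(u_0-u_0^*)-\var^2G^\var\dv v_0,\qquad E^\var=(H^\var-H^0)u_0^*-(\cG^\var-\cG^0)Q .
\]
From \eqref{sp1} and $\omega_j^{-1}\le1+2^{-j}$, we get
\begin{equation}\label{Iest}
\|I^\var\|_X\le C\mathcal E_0,\qquad\|I^\var\|_{Y^s}\le C\var^2\|v_0\|_{\dB^s}\quad\text{if }u_0=u_0^*.
\end{equation}
Let $\rho_j=\min\{1,\var^2(\beta^2+4^j)\}$ and $Q_j=\|\ddj Q\|_{L^2}$. By \eqref{sp2},
\begin{align*}
\|\ddj E^\var(t)\|_{L^2}\le{}&C\rho_j\Big(e^{-c\omega_j^2t}\|\ddj u_0^*\|_{L^2}+2^j\int_0^te^{-c\omega_j^2(t-\tau)}Q_j\,d\tau\Big)\\
&+C\omega_j\int_0^te^{-c(t-\tau)/\var^2}Q_j\,d\tau .
\end{align*}
We apply Young's inequality in time: to the first line before summing in $j$, and to the second line after summing. For $p\in\{2,\infty\}$ this yields
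\begin{equation}\label{Eest}
\|E^\var\|_{L^p(\dB^s)}\le C\sum_j2^{js}\rho_j\omega_j^{-2/p}c_j+C\min\big\{\var\|Q\|_{L^p(\dB^s)},\ \var^2\|Q\|_{L^p(\dB^{s+1})}\big\}.
\end{equation}
By Lemma \ref{limit} with $s_1=d/2$ and dominated convergence,
\begin{equation}\label{R}
R(\var):=\|E^\var\|_X\le C\sum_j2^{jd/2}(1+2^{-j})\rho_jc_j+C\var\longrightarrow0 .
\end{equation}

\begin{Prop}\label{stab}
Let $\var\le\var_*$, and let $(u,v)\in C([0,T];\cB)$ be a solution of \eqref{JX} such that
\begin{equation}\label{boot}
\|\delta u\|_{L^\infty_T(\cB)}+\|\delta u\|_{L^2_T(\cB)}\le1 .
\end{equation}
Then, with $C$ independent of $T$ and $\var$,
\[
\|\delta u\|_{X_T}\le C\|I^\var+E^\var\|_X,\qquad\|\delta u\|_{Y^s_T}\le C\|I^\var+E^\var\|_{Y^s}.
\]
Here $s=d/2$, and also $s=d/2-1$ if $d\ge2$.
\end{Prop}

\begin{proof}
Write $F=q(u)-q(u^*)=\big(\int_0^1q'(u^*+\tau\delta u)\,d\tau\big)\delta u$. Since $q'(0)=0$, Lemma \ref{besov} gives
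\[
\|F\|_{\dB^s}\le Ca(t)\|\delta u\|_{\dB^s},\qquad a=\|u\|_\cB+\|u^*\|_\cB .
\]
By \eqref{boot} and Lemma \ref{limit}, $a$ is bounded in $(L^2\cap L^\infty)(0,T)$ uniformly in $T$ and $\var$. By \eqref{diff} and \eqref{lin1},
\[
\|\delta u\|_{Y^s_t}\le\|I^\var+E^\var\|_{Y^s}+C\int_0^ta\|\delta u\|_{\dB^s}\,d\tau .
\]
For $s=d/2$, Lemma \ref{gron} bounds both $\|\delta u\|_{Y^s_T}$ and $\|F\|_{L^1_T(\dB^s)}$ by $C\|I^\var+E^\var\|_{Y^s}$. Next, split the integral in \eqref{lin2} at $t-\tau=h$:
\[
\|\delta u\|_{L^\infty_T(\cB)}\le\|I^\var+E^\var\|_X+Ch^{1/2}\|\delta u\|_{L^\infty_T(\cB)}+Ch^{-1/2}\|F\|_{L^1_T(\cB)} .
\]
A small fixed $h$ gives the bound in $X_T$. In particular $\delta u\in L^2_T(\dB^{d/2-1})$, so Lemma \ref{gron} also applies with $s=d/2-1$ when $d\ge2$.
\end{proof}

\subsection{Proof of global well-posedness}

By Proposition \ref{stab}, \eqref{Iest} and \eqref{R}, the bound \eqref{boot} implies $\|\delta u\|_{X_T}\le C(\mathcal E_0+R(\var))$. Choose $\eta_0<1$ and $\var_0\le\var_*$ so that the right side is at most $1/2$. By continuity, \eqref{boot} then holds throughout the lifespan. Hence the solution is global and satisfies \eqref{conv}. If $u_0^*=0$, then $E^\var=0$, and no condition beyond $\var\le\var_*$ is needed.

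Without \eqref{G}, the whole argument remains valid on $[0,T]$ for each $T<T^*$. Thus $u\to u^*$ in $X_T$ when $\var\to0$ and $\mathcal E_0\to0$. Letting $T\to T^*$ proves the converse statement. The assertion on scalar laws is proved in Section \ref{s51}. \qed

\section{Proof of Theorem \ref{T2}}\label{s4}

\subsection{Convergence rate}

By Proposition \ref{stab} and \eqref{Iest}, it suffices to bound $E^\var$. We use \eqref{Eest} and Lemma \ref{limit}, together with $\rho_j\le\var^2(\beta^2+\omega_j^2)$ and $2^{-j}\le\omega_j^{-1}$.

For (i), we have $\rho_j\omega_j^{-1}\le C\var(1+2^{-j})$, and therefore $\|E^\var\|_{Y^{d/2}}\le C\var$.

For (ii), $\beta=0$ gives $\rho_j\omega_j^{-1}\le\var^22^j$. Hence
\[
\|E^\var\|_{Y^{d/2-1}}\le C\var^2\Big(\sum_j2^{jd/2}c_j+\|Q\|_{L^\infty(\dB^{d/2-1})}+\|Q\|_{L^2(\cB)}\Big)\le C\var^2 .
\]

For (iii), take $s_1=d/2+2$ and use $\rho_j\le C\var^2(1+4^j)$. We obtain
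\[
\|E^\var\|_X\le C\var^2\Big(\sum_j2^{jd/2}(2^{-j}+4^j)c_j+\|Q\|_{(L^2\cap L^\infty)(\cB\cap\dB^{d/2+1})}\Big)\le C\var^2 .
\]
Since $N_\var(v_0)\le\var^2\|v_0\|_{\cB\cap\dB^{d/2+1}}$, this proves the estimate for $u$. The function $z=v-v^*-e^{-t/\var^2}(v_0-v^*(0))$ vanishes at $t=0$ and solves
\[
\var^2\partial_tz+z=f(u)-f(u^*)-\nabla\delta u-\var^2\partial_tv^* .
\]
By \eqref{VCL} and Lemma \ref{limit}, $\partial_tu^*\in L^\infty(\dB^{d/2-1}\cap\cB)$. For $d\ge2$ it follows that $\partial_tv^*=f'(u^*)\partial_tu^*-\nabla\partial_tu^*$ lies in $L^\infty(\dB^{d/2-1})$. Hence $\|z\|_{L^\infty(\dB^{d/2-1})}\le C\|\delta u\|_X+C\var^2$.

\subsection{Optimality}

If $\partial_t^2u^*$ vanished identically, $u^*$ would be affine in $t$, and \eqref{G} would force $u^*=0$. So there is a test function $\phi$ on $(0,\infty)\times\R^d$ with $\iint u^*\cdot\partial_t^2\phi=1$. Subtracting \eqref{VCL} from \eqref{DW} and testing against $\phi$, we get
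\[
\var^2=-\iint\delta u\cdot(\var^2\partial_t^2\phi-\partial_t\phi-\Delta\phi)+\sum_i\iint\big(f_i(u)-f_i(u^*)\big)\cdot\partial_{x_i}\phi .
\]
Since $u$ and $u^*$ are uniformly bounded, the right side is at most $C\|\delta u\|_{L^1(\mathrm{supp}\,\phi)}$. This proves (iv). \qed

\section{The scalar case}\label{s5}

Throughout this section $n=1$.

\subsection{Decaying data}\label{s51}

We prove the last assertion of Theorem \ref{T1}. Condition \eqref{H} is trivial, and the parabolic maximum principle bounds $u^*$.

We use the following smoothing estimate, see \cite{CL}. The bounded solution of $\partial_tw+\dv g(w)=\Delta w$ with datum $w_0\in L^1\cap L^\infty$ satisfies $\|w(t)\|_{L^\infty}\le C_dt^{-d/2}\|w_0\|_{L^1}$, and $C_d$ does not depend on the smooth flux $g$. Compare $u^*$ with the solutions issued from $\max\{u_0^*,\lambda\}$ and $\min\{u_0^*,-\lambda\}$. This gives
\[
\|u^*(t)\|_{L^\infty}\le\lambda+C_dt^{-d/2}\big\|(|u_0^*|-\lambda)_+\big\|_{L^1}\qquad\text{for all }\lambda\ge0 .
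\]
Let $U^\sharp$ be the decreasing rearrangement of $|u_0^*|$. With $s=t^{d/2}$ and $\lambda=U^\sharp(s)$, we get $\|u^*(t)\|_{L^\infty}\le Cs^{-1}\int_0^sU^\sharp$. For $d\ge2$, Hardy's inequality and the Sobolev embedding of $\dot H^{d/2-1}$ into the Lorentz space $L^{d,2}$ yield
\[
\int_0^{T^*}\|u^*\|_{L^\infty}^2\,dt\le C\int_0^\infty\big(s^{1/d}U^\sharp(s)\big)^2\,\frac{ds}s\le C\|u_0^*\|^2_{\dB^{d/2-1}} .
\]
Thus \eqref{G} holds. \qed

\subsection{A mean-value formula}

Write $z=(t,x)$ and $D=(\partial_t,\nabla)$. Fix $b\in\R^d$ with $|b|\le1/4$, and set
\[
P=\partial_t^2+\partial_t-\Delta+b\cdot\nabla,\qquad\psi=\tfrac12(t-b\cdot x),\qquad\mu=\tfrac14(1-|b|^2).
\]
A direct computation gives $P+\mu=e^{-\psi}(\partial_t^2-\Delta)e^\psi$.

Let $Z_k$ be the fundamental solution of $(\partial_t^2-\Delta)^k$ supported in the cone $|x|\le t$. It is the $k$-fold convolution power of $Z_1$, and $\widehat Z_1(t,\xi)=\mathbf 1_{t>0}\sin(t|\xi|)/|\xi|$. For $k>(d-1)/2$, Riesz's formula \cite{Ri} states that
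\[
Z_k=c_{k,d}\,(t^2-|x|^2)^{k-(d+1)/2}\,\mathbf 1_{|x|<t},\qquad c_{k,d}>0 .
\]
Set
\[
N=2d+2,\qquad R_k=e^{-\psi}Z_k,\qquad K=\mu^NR_N .
\]
We have $(P+\mu)R_k=R_{k-1}$, where $R_0$ is the Dirac mass. A telescoping sum then gives $R_0=K+\sum_{k=1}^N\mu^{k-1}PR_k$.

Since $\psi\ge3t/8$ on the cone, $R_N$ is integrable, and each $R_k=(P+\mu)^{N-k}R_N$ is a sum of derivatives of $R_N$. We may therefore convolve with any bounded function $w$ on a half-space $t<T$:
\begin{equation}\label{MV}
w=K*w+\sum_{k=1}^N\mu^{k-1}R_k*Pw .
\end{equation}
The choice $w=1$ shows that $K$ is a probability density. The exponent in $Z_N$ is $(3d+3)/2$, which exceeds both $d+1$ and $2$. Hence $K\in C^{d+1}$ and, uniformly in $b$,
\begin{equation}\label{K}
\sum_{|\nu|\le d+1}\int e^{t/4}|D^\nu K|\,dz\le C,\qquad\int_{K>0}\frac{|DK|^2}K\,dz\le C,\qquad\int_{1\le t\le2}K\,dz\ge c .
\end{equation}

Let $W$ be bounded. Since $\int DK=0$, we have
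\[
D(K*W)(z)=\int DK(z')\big(W(z-z')-K*W(z)\big)\,dz' .
\]
The Cauchy-Schwarz inequality and \eqref{K} give the reverse Poincar\'e inequality
\begin{equation}\label{RP}
K*(W^2)-(K*W)^2\ge c\,|D(K*W)|^2 .
\end{equation}

\begin{Lemma}\label{Rk}
Let $1\le k\le N$ and $t>0$. If $\mathcal T$ is the spatial convolution with $R_k(t)$, $\partial_tR_k(t)$ or $\nabla R_k(t)$, then
\[
|\mathcal Tg|_x\le Ce^{-t/4}\sup_{|y-x|\le t+4}|g|_y .
\]
\end{Lemma}

\begin{proof}
By translation we may take $x=0$. The operator $\mathcal T$ has the form $e^{-t/2}e^{b\cdot x/2}\mathcal Ze^{-b\cdot x/2}$, where $\mathcal Z$ is a linear combination of the convolutions with $Z_k(t)$, $\partial_tZ_k(t)$ and $\nabla Z_k(t)$. The symbol of $\mathcal Z$ is bounded by $C(1+t)^{2N}$, and so is its norm on $\cB$.

The kernel is supported in $|x|\le t$. So we may replace $g$ by $\zeta g$, where $\zeta$ equals $1$ on $B(0,t+2)$, is supported in $B(0,t+3)$, and has derivatives bounded independently of $t$. By Lemma \ref{loc}(2),
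\[
\|\zeta e^{-b\cdot x/2}g\|_\cB\le C(1+t)^de^{t/8}\sup_{|y|\le t+4}|g|_y .
\]
The lemma follows, since $(1+t)^{2N+d}e^{-3t/8}\le Ce^{-t/4}$.
\end{proof}

\subsection{The approximate maximum principle}

The functions $U(t,x)=u(\var^2t,\var x)$ and $V(t,x)=\var v(\var^2t,\var x)$ solve
\begin{equation}\label{UV}
\partial_tU+\dv V=0,\qquad\partial_tV+\nabla U+V=\alpha f(U),
\end{equation}
with $\alpha=\var$. The linear part is bounded on $\cB$ and propagates at speed one. By Lemma \ref{loc}(2) and the density of $C_b^\infty$, it generates a strongly continuous semigroup on $\cU$. By Lemma \ref{loc}(3), System \eqref{UV} therefore has a unique maximal solution, continuous with values in $\cU$. It can be continued as long as $\|U\|_\ul$ stays bounded.

\begin{Prop}\label{max}
Let $m>0$. There are $\sigma_0,C_0>0$, depending only on $d$, $f$ and $m$, with the following property. Let $\alpha,\sigma\in(0,\sigma_0]$ and $U_0,V_0\in\cU$, with $\|U_0\|_{L^\infty}\le m$. Suppose that there are $\bar U,\bar V\in C_b^\infty$ such that
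\begin{equation}\label{data}
\|(U_0-\bar U,V_0-\bar V)\|_\ul+\|(\nabla\bar U,\nabla^2\bar U,\nabla\bar V)\|_\ul\le\sigma .
\end{equation}
Then the solution of \eqref{UV} is global, and $\inf U_0-C_0\sigma\le U\le\sup U_0+C_0\sigma$.
\end{Prop}

\begin{proof}
We shall fix first a constant $\Lambda$, then a large $C_0$, and finally a small $\sigma_0$ with $C_0\sigma_0\le1/2$. The constants $C,c$ are independent of these choices, and $C_\Lambda$ may depend on $\Lambda$.

Suppose that the solution exists on $[0,T_1]$ and that $|U|\le m+1$ there. It suffices to prove that
\begin{equation}\label{claim}
U\le M:=\sup U_0+C_0\sigma\quad\text{and}\quad\|U(t)\|_\ul\le C_\Lambda\qquad\text{on }[0,T_1].
\end{equation}
Indeed, applying \eqref{claim} to $(-U,-V)$ and the flux $-f(-\,\cdot)$ gives the lower bound. Then $|U|\le m+1/2$, and a continuity argument concludes the proof.

\smallskip\noindent\emph{Step 1: the mean and the remainder.}
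Set $b=\alpha f'(M)$, so that $|b|\le1/4$ when $\sigma_0$ is small. Define
\[
w=M-U\quad\text{for }t\ge0,\qquad w=\bar w:=M-\bar U\quad\text{for }t<0 .
\]
Then $|w|\le L:=2m+2$. Put $w_0=\bar U-U_0$, which is the jump of $w$ at $t=0$. In the sense of distributions,
\begin{equation}\label{Pw}
Pw=-\mathbf 1_{t>0}\dv\Phi+\mathbf 1_{t<0}(b\cdot\nabla\bar w-\Delta\bar w)+\delta_{t=0}(w_0+\dv V_0)+\delta'_{t=0}w_0,
\end{equation}
where
\[
\Phi=-\alpha w^2\int_0^1(1-\tau)f''(M-\tau w)\,d\tau .
\]
Let $W=K*w$ and $\mathcal R=w-W$. Insert \eqref{Pw} into \eqref{MV}, write $\dv V_0=\dv(V_0-\bar V)+\dv\bar V$, and use Lemma \ref{Rk} and \eqref{data}. With $t_+=\max\{t,0\}$, we obtain for all $t\le T_1$
\begin{equation}\label{R1}
|\mathcal R(t)|_x\le C\sigma e^{-t_+/4}+C\int_0^{t_+}e^{-s/4}\sup_{|y-x|\le s+4}|\Phi(t-s)|_y\,ds .
\end{equation}

\smallskip\noindent\emph{Step 2: the bootstrap assumption.}
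Set $\kappa=1/32$, $\gamma(t)=\min\{1,e^{-(t+1)/8}\}$, and
\[
\Gamma(t,W)=\kappa W\Big(1-\frac W{4L}-\frac{\gamma(t)}4\Big).
\]
For $0<W\le L$ we have $\kappa W/2\le\Gamma\le\kappa W$. Assume that, for some $T\in[0,T_1]$ and all $x$,
\begin{equation}\label{BA}
W>0\ \text{ and }\ |DW|\le\Gamma(t,W)\quad\text{for }t\le T,\qquad|w(t)|_x\le\Lambda W(t,x)\quad\text{for }0<t\le T .
\end{equation}
This holds for $T=0$ if $C_0$ is large. Indeed, for $t\le0$ we have $W=K*\bar w$, so that $W\ge C_0\sigma/2$ and $|DW|\le C\sigma\le\kappa W/4$.

Under \eqref{BA}, the function $\log W$ is $\kappa$-Lipschitz on $\{t\le T\}$. Hence, in that region,
\begin{equation}\label{Har}
W(z')\le e^{\kappa|z-z'|}W(z),\qquad W(t,x)\ge\tfrac12C_0\sigma e^{-\kappa t_+}.
\end{equation}
Also $\|w(t)\|_\ul\le\Lambda L$ for $0<t\le T$. Lemma \ref{loc}(3) and \eqref{Har} then give $|\Phi(t)|_y\le C_\Lambda\alpha W(t,y)^2$. For $|y-x|\le s+4$ we have $W(t-s,y)^2\le Ce^{s/8}W(t,x)^2$. So \eqref{R1} and \eqref{Har} yield
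\begin{equation}\label{R2}
|\mathcal R(t,x)|+|\mathcal R(t)|_x\le C\Theta(t,x)\quad\text{for }t\le T,\qquad\Theta:=C_0^{-1}\gamma(t)W+C_\Lambda\alpha W^2 .
\end{equation}
The ratio $\Theta/W$ is as small as we wish once $C_0$ is large and $\sigma_0$ is small.

\smallskip\noindent\emph{Step 3: positivity and the local norm.}
By \eqref{R2},
\begin{equation}\label{pos}
W/2\le w\le2W\qquad\text{for }t\le T .
\end{equation}
We differentiate the kernel in $W=K*w$ and use \eqref{K}, \eqref{Har} and \eqref{pos}. This shows that all derivatives of $W$ of order at most $d+1$ are bounded by $CW$. Hence $|W(t)|_x\le C_1W(t,x)$, where $C_1$ depends only on $d$. We fix $\Lambda=2C_1+2$. By \eqref{R2},
\begin{equation}\label{imp1}
|w(t)|_x\le(C_1+1)W(t,x)=\tfrac12\Lambda W(t,x)\qquad\text{for }0\le t\le T .
\end{equation}

\smallskip\noindent\emph{Step 4: the gradient.}
Let $0\le t\le T$ and $\widetilde W=K*W\in(0,L]$. Then $S:=W-\widetilde W=K*\mathcal R$. For $z'=(s,y)$ in the cone, \eqref{Har} and $\gamma(t-s)\le e^{s/8}\gamma(t)$ give $\Theta(z-z')\le e^{s/4}\Theta(z)$. So by \eqref{K} and \eqref{R2},
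\begin{equation}\label{S}
|S|+|DS|\le C\Theta .
\end{equation}
Since $K\ge0$, the assumption \eqref{BA} implies
\[
|D\widetilde W|\le K*|DW|\le\kappa\Big(\widetilde W-\frac{K*(W^2)}{4L}-\frac{K*(\gamma W)}4\Big).
\]
The function $\gamma$ is nonincreasing, and $\gamma(t-s)\ge e^{1/8}\gamma(t)$ for $s\ge1$. With \eqref{Har} and the last bound in \eqref{K}, this gives
\[
K*(\gamma W)\ge\gamma(t)\widetilde W+c\gamma(t)W .
\]
Using also \eqref{RP}, we find
\[
|D\widetilde W|\le\Gamma(t,\widetilde W)-c|D\widetilde W|^2-c\gamma(t)W .
\]
We now replace $\widetilde W$ by $W$, by means of \eqref{S} and $\Theta\le C$:
\[
|DW|+c|DW|^2\le\Gamma(t,W)-c\gamma(t)W+C\Theta .
\]
For $C_0$ large, the term $-c\gamma W$ absorbs the first part of $C\Theta$. Hence
\[
|DW|+c|DW|^2\le\Gamma(t,W)+C_\Lambda\alpha W^2 .
\]
At points where $|DW|\ge\kappa W/4$, the term $c|DW|^2$ absorbs $C_\Lambda\alpha W^2$, with a margin, if $\sigma_0$ is small. At the other points, $|DW|\le\Gamma-\kappa W/4$. In both cases
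\begin{equation}\label{imp2}
|DW|\le\Gamma(t,W)-cW^2\qquad\text{for }0\le t\le T .
\end{equation}

\smallskip\noindent\emph{Step 5: conclusion.}
By \eqref{Har}, $W$ is bounded below by a positive constant on $[0,T]\times\R^d$. So the margins in \eqref{imp1} and \eqref{imp2} are uniform in $x$. The functions $W$ and $DW$ are Lipschitz on $\{t\le T_1\}$, by \eqref{K} and $|w|\le L$. Moreover, $w\in C([0,T_1];\cU)$. Therefore the set of $T$ for which \eqref{BA} holds is both open and closed in $[0,T_1]$, and it contains $T_1$. Now \eqref{claim} follows from \eqref{pos} and \eqref{imp1}.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}

Let $\eta\in(0,1)$. Choose $\tilde u_0\in C_b^\infty$ with $\|u_0-\tilde u_0\|_\ul\le\eta$. By compactness, there is a finite subset of $C_b^\infty$ that contains, for each $\var$, an element $\tilde w$ with $\|\var v_0-\tilde w\|_\ul\le\eta$.

Take $\bar U=\tilde u_0(\var\,\cdot)$ and $\bar V=\tilde w(\var\,\cdot)$. By Lemma \ref{loc}(1) and (4), condition \eqref{data} holds with $\sigma=C\eta+C_\eta\var$. Since $\eta$ is arbitrary, Proposition \ref{max} gives global existence for small $\var$, together with \eqref{MP}. For fixed data in $C_b^\infty$ we take $\tilde u_0=u_0$ and $\tilde w=\var v_0$, so that $\sigma=C\var$.

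Let $(\tilde u,\tilde v)$ solve \eqref{VCL} with datum $\tilde u_0$. By the maximum principle and parabolic regularity, all its derivatives are bounded on $[0,T]\times\R^d$. By Duhamel's formula, $|\tilde u-u^*|\le C_T\eta$ there. Introduce the initial layer $\ell=e^{-t/\var^2}(\var^{-1}\tilde w-\tilde v(0))$, and set $p=u-\tilde u$ and $h=v-\tilde v-\ell$. Then
\[
\partial_tp+\dv h=-\dv\ell,\qquad\var^2\partial_th+\nabla p+h=f(u)-f(\tilde u)-\var^2\partial_t\tilde v .
\]
By \eqref{MP}, $|f(u)-f(\tilde u)|\le C|p|$ uniformly in $\var$. Let $\phi=e^{-|x-x_0|}$ and $E^2=\int\phi\,(p^2+\var^2|h|^2)\,dx$. Since $|\nabla\phi|\le\phi$, the energy identity (justified by mollification) gives
\[
\frac12\frac d{dt}E^2+\int\phi|h|^2\le\int\phi|h|\big(C|p|+\var^2|\partial_t\tilde v|\big)+CE\|\dv\ell\|_{L^\infty}.
\]
We have $E(0)\le C\eta$ and $\|\dv\ell\|_{L^1(\R_+;L^\infty)}\le\var\|\dv\tilde w\|_{L^\infty}+C_\eta\var^2$. By the inequalities of Young and Gr\"onwall, uniformly in $x_0$,
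\[
\sup_{t\le T}E\le C_T\big(\eta+\var\|\dv\tilde w\|_{L^\infty}\big)+C_{\eta,T}\,\var^2 .
\]
Letting $\var\to0$ and then $\eta\to0$ proves \eqref{ulconv}. For fixed smooth data, $\tilde u=u^*$, $E(0)=0$ and $\tilde w=\var v_0$, which gives the rate $\var^2$. \qed

\begin{Rmk}\rm
Proposition \ref{max} also applies to the hyperbolic scaling
\[
\partial_tu+\dv v=0,\qquad\partial_tv+a\nabla u=(f(u)-v)/\var .
\]
Indeed, $(U,V)(t,x)=(u,v/\sqrt a)(\var t,\var\sqrt a\,x)$ solves \eqref{UV} with $\alpha=a^{-1/2}$. So for $u_0,v_0\in\cU$, $a\ge\sigma_0^{-2}$ and small $\var$, the solution is global and satisfies \eqref{MP}, even after shocks have formed in the inviscid equation. We do not know whether the sharp subcharacteristic condition $a>\max|f'|^2$ is enough when $d\ge2$.
\end{Rmk}

\section{Appendix}

\subsection{Some properties of Besov spaces}

The first lemma is classical, see \cite[Chapter 2]{BCD}.

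\begin{Lemma}\label{besov}
The space $\cB$ embeds in $L^\infty$, and its norm is dilation invariant up to a constant. For $-d/2<s\le d/2$,
\[
\|gh\|_{\dB^s}\le C\|g\|_\cB\|h\|_{\dB^s}.
\]
If $F$ is smooth, $F(0)=0$, $s>0$ and $g\in\cB\cap\dB^s$, then $\|F(g)\|_{\dB^s}\le C(\|g\|_{L^\infty})\|g\|_{\dB^s}$. If in addition $F'(0)=0$, then $\|F(g)\|_{\dB^s}\le C(\|g\|_{L^\infty})\|g\|_{L^\infty}\|g\|_{\dB^s}$.
\end{Lemma}

\begin{Lemma}\label{loc}
The local norms have the following properties.
\begin{enumerate}
\item $c|g(x)|\le|g|_x\le C\|g\|_{C^{d+1}(B(x,2))}$.
\item If $\zeta\in C_c^\infty(B(x,r))$ and $r\ge1$, then $\|\zeta g\|_\cB\le Cr^d\|\zeta\|_{C^{d+1}}\sup_{|y-x|\le r+1}|g|_y$.
\item $|gh|_x\le C\sup_{|y-x|\le3}|g|_y\,\sup_{|y-x|\le3}|h|_y$. For smooth $F$, the map $g\mapsto F(g)$ is bounded and Lipschitz on bounded subsets of $\cU$.
\item $\|g(\var\,\cdot)\|_\ul\le C\|g\|_\ul$ for $0<\var\le1/2$.
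\end{enumerate}
\end{Lemma}

\begin{proof}
Item (1) follows from $H^{d+1}\subset\cB\subset L^\infty$. Let $(\pi_k)$ be a smooth partition of unity made of lattice translates of one function, with $\pi_k$ supported in $B(y_k,1)$. Items (2) and (3) follow from Lemma \ref{besov} and the identities
\[
\pi_kg=\pi_k(\theta_{y_k}g),\qquad\pi_kgh=\pi_k(\theta_{y_k}g)(\theta_{y_k}h),\qquad\pi_kF(g)=\pi_kF(\theta_{y_k}g).
\]
For (4), write $\theta_x\,g(\var\,\cdot)=\theta_x\,(\theta_{\var x}g)(\var\,\cdot)$ and use dilation invariance.
\end{proof}

\subsection{A Gr\"onwall inequality}

\begin{Lemma}\label{gron}
Let $a,y\in L^2(0,T)$ be nonnegative, and suppose that $\|y\|_{L^2(0,t)}\le A+\int_0^tay$ for all $t\le T$. Then
\[
A+\int_0^Tay\le2^{1+4\|a\|_{L^2}^2}A .
\]
\end{Lemma}

\begin{proof}
Split $(0,T)$ into at most $1+4\|a\|_{L^2}^2$ intervals $(t_{k-1},t_k)$, on each of which the $L^2$ norm of $a$ is at most $1/2$. The numbers $A_k=A+\int_0^{t_k}ay$ satisfy $A_k\le A_{k-1}+\frac12\|y\|_{L^2(0,t_k)}\le A_{k-1}+\frac12A_k$. Hence $A_k\le2A_{k-1}$.
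\end{proof}

\end{document}
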